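\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath, amsthm}
\usepackage{geometry}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}

\numberwithin{equation}{section}

\newcommand{\rank}{\mathop{\rm rank}}
\newcommand{\Det}{\mathop{\rm Det}}
\newcommand{\codim}{\mathop{\rm codim}}
\newcommand{\Conv}{\mathop{\rm Conv}}
\newcommand{\ncNewton}{\mathop{\rm nc\mbox{-}Newton}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cX}{{\cal X}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\title{A linear programming formulation of\\ noncommutative Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a linear symbolic matrix $A=\sum_e A_ex_e$, the degree of the Dieudonn\'e determinant of
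$\sum_e A_ex_et^{c_e}$ is the maximum of $c^\top u$ over an integral polytope, the nc-Newton polytope of $A$.
Hirai and Ikeda asked for a linear programming formulation of this polytope,
and in particular of the polytope of $A$-consistent $2$-matchings.
We give such a formulation for every matrix over every field.
It is a local form of the Fortin--Reutenauer formula, and its dual has an integral optimum
that extends Egerv\'ary's theorem.
If $A$ is partitioned into blocks of bounded size and each variable lies in one block,
we obtain a formulation of polynomial size.
This holds over $\QQ$ and over any fixed finitely generated field,
although there are then infinitely many subspaces to consider.
For $2\times 2$ blocks we also give a totally dual integral description without additional variables,
and show that such a description may need exponentially many inequalities.
\end{abstract}

\noindent
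Keywords: Edmonds' problem, noncommutative rank, Dieudonn\'e determinant, Newton polytope,
extended formulation, partitioned matrix.

\section{Introduction}

Consider a linear symbolic matrix
\begin{equation}\label{eqn:A}
A=\sum_{e\in E}A_ex_e,
\end{equation}
where the $A_e$ are $n\times n$ matrices over a field $\KK$ and the $x_e$ are $m=|E|$ variables.
Finding the rank of $A$ is known as {\em Edmonds' problem}~\cite{Edmonds67}.
It contains bipartite matching and linear matroid intersection,
and no deterministic polynomial time algorithm is known for it.
When the variables do not commute, the resulting {\em nc-rank}
can be found in polynomial time~\cite{GGOW,HamadaHirai,IQS}.
By Fortin and Reutenauer~\cite{FR}, it is the optimal value of
\begin{eqnarray*}
{\rm (R)}\quad {\rm Min.} && \codim X+\codim Y\\
{\rm s.t.} && x^\top A_ey=0\quad (e\in E,\ x\in X,\ y\in Y),\\
&& X,Y\subseteq\KK^n:\ \mbox{vector subspaces}.
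\end{eqnarray*}

Weights $c\in\ZZ^E$ enter through the matrix $A[c]:=\sum_eA_ex_et^{c_e}$
and the degree in $t$ of its Dieudonn\'e determinant~\cite{HH_degdet}.
Hirai and Ikeda~\cite{HI} computed this degree in polynomial time. They also showed that
\[
\deg\Det A[c]=\max\{c^\top u\mid u\in\ncNewton A\}
\]
for an integral polytope $\ncNewton A\subseteq\RR^E$, the {\em nc-Newton polytope}.
Hirai, Iwamasa, Oki, and Soma~\cite{HIOS} introduced the corresponding polytope $\cQ(A)$ for all square submatrices of $A$.
The nc-Newton polytope is the face of $\cQ(A)$ given by $\sum_eu_e=n$.

These polytopes generalize the bipartite matching polytope and the linear matroid intersection polytope.
But they are defined by the monomials of large determinants,
and the algorithms that optimize over them use no system of inequalities.
Hirai and Ikeda closed their paper by asking for an LP-formulation and for its relation to (R).
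They singled out the case of matrices with $2\times2$ blocks,
where the polytope is that of the {\em $A$-consistent $2$-matchings} of Hirai and Iwamasa~\cite{HiraiIwamasa}.
In this paper, we answer this question.

Our formulation takes the block structure of $A$ into account.
Let the rows of $A$ be divided into groups indexed by $I$, and the columns into groups indexed by $J$.
We call $A$ a {\em partitioned matrix} if each $A_e$ vanishes outside a single block $(i,j)\in I\times J$.
We then view $e$ as an edge $ij$ of a bipartite graph $G=(V,E)$ with $V=I\sqcup J$.
Parallel edges are allowed, and $\delta(v)$ is the set of edges at $v$.
Let $U_v$ be the coordinate space of the group $v\in V$.
The {\em block size} is $k:=\max_v\dim U_v$.
Every matrix (\ref{eqn:A}) is partitioned with $|I|=|J|=1$ and $k=n$.

For $e=ij$, the matrix $A_e$ is a bilinear form on $U_i\times U_j$.
For subspaces $X\subseteq U_i$ and $Y\subseteq U_j$, we write $X\perp_eY$ if this form vanishes on $X\times Y$.
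Besides $u\in\RR^E$, take a variable $f_{e,v}(X)$ for each node $v$, edge $e\in\delta(v)$, and subspace $X\subseteq U_v$.
Consider the following system:
\begin{eqnarray*}
{\rm (L)}\quad && f_{e,i}(X)+f_{e,j}(Y)\ \geq\ u_e\qquad (e=ij\in E,\ X\perp_eY),\\
&& \sum_{e\in\delta(v)}f_{e,v}(X)\ \leq\ \codim X\qquad (v\in V,\ X\subseteq U_v),\\
&& u\geq0,\quad f\geq 0.
\end{eqnarray*}
Here the codimension is taken in $U_v$.
For $k=1$, this reduces to the degree constraints of bipartite matching.

\begin{Thm}\label{thm:main}
For a partitioned matrix $A$ over any field,
$\cQ(A)$ is the set of all $u$ for which {\rm (L)} has a solution $(u,f)$.
Adding the equation $\sum_eu_e=n$ gives $\ncNewton A$.
\end{Thm}

Behind this theorem is an Egerv\'ary-type min-max formula (Theorem~\ref{thm:minmax}),
which gives an integral optimal dual solution for every integer weight.

The system (L) is infinite when $\KK$ is infinite.
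Our second result is that a polynomial number of inequalities nevertheless suffices for bounded block size.
An {\em extended formulation} of a polytope is a finite linear system whose solution set projects onto it.
Its {\em size} is the number of its inequalities.
Fix $\alpha=(\alpha_1,\ldots,\alpha_s)\in\KK^s$, and let $R$ be the subring of $\KK$ that these elements generate.
For $P\in\ZZ[y_1,\ldots,y_s]$, let $\|P\|$ be the sum of the absolute values of the coefficients.
An element of $R$ has {\em length} at most $L$ if it is given as $P(\alpha)$ with $\deg P\leq L$ and $\|P\|\leq2^L$.

\begin{Thm}\label{thm:compact}
Let $A$ be a partitioned matrix of block size $k$, where the entries of all $A_e$ lie in $R$ and have length at most $L$.
Then $\cQ(A)$ and $\ncNewton A$ have extended formulations of size $(n+m+L)^{O(k^2)}$,
which can be constructed in time $(n+m+L)^{O(k^2)}$.
The constants depend only on $\alpha$.
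\end{Thm}

Multiplying $A_e$ by a nonzero scalar does not change the polytopes, so denominators can be cleared.
The theorem therefore covers rational matrices ($R=\ZZ$),
and matrices over any fixed finite field, number field, or function field.
No condition is placed on the graph $G$.
Over a fixed finite field the size is linear,
and this yields an approximation scheme running in nearly linear time (Corollary~\ref{cor:approx}).

For $2\times2$ blocks, we eliminate the variables $f$.
Over any field, the polytope of perfect $A$-consistent $2$-matchings is described
by the degree equations and one family of inequalities with coefficients $0,1,2$ (Theorem~\ref{thm:2x2}).

The main step is to convert a dual solution of (L) into chains of subspaces.
Such a solution pairs up subspaces along each edge, and the pairings of different edges are unrelated.
Hence two subspaces at one node cannot be uncrossed on their own.
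We pass to a Galois covering of $G$, on which all the pairings become the identity.
We uncross there, and return to $G$ by symmetry.

We state the limits of these results.
They concern the noncommutative polytopes, and do not settle the commutative Edmonds' problem, weighted or not.
The size in Theorem~\ref{thm:compact} is polynomial only for fixed $k$ and fixed $\alpha$.
We have not determined whether a polynomial bound holds uniformly over all fields, even for $k=2$.

\paragraph{Related work.}
The closest earlier result is the duality theorem of \cite{HIOS} (Theorem~\ref{thm:HIOS}), which we use.
It evaluates the support function of $\cQ(A)$ by a minimization over pairs of bases.
That minimization is not a linear program.
The same paper identifies $\cQ(A)$ with known polytopes when the $A_e$ have rank one or are skew-symmetric of rank two.
Hirai~\cite{Hirai26} studies integral polytopes lying between $\cQ(A)$ and its commutative counterpart.

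Partitioned matrices go back to Ito, Iwata, and Murota~\cite{IIM}.
For $2\times2$ blocks, Iwata and Murota~\cite{IwataMurota} proved a min-max formula for the rank.
Iwamasa~\cite{Iwamasa} gave a weighted min-max formula and a primal-dual algorithm.
Theorem~\ref{thm:2x2} is a polyhedral counterpart of his formula.

The system (L) is modeled on the basic LP relaxation of valued constraint satisfaction problems.
Kolmogorov, Thapper, and \v{Z}ivn\'y~\cite{KTZ} showed that this relaxation is exact for submodular functions on finite lattices.
Their theorem applies to (R) when $\KK$ is finite.
In our setting the lattices may be infinite, and the weights $c$ must appear only in the objective function.
We therefore give a direct proof.
The use of graph coverings to interpret local relaxations is familiar from graphical models; see \cite{Vontobel}.

Reduction modulo small primes was used for algorithms by Iwata and Kobayashi~\cite{IK} and in \cite{HI}.
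We combine it with the disjunctive formulation of Balas~\cite{Balas}.
Lemma~\ref{lem:residue} is a form of an argument known from the residual finiteness of linear groups~\cite{BM}.
Note that a polynomial time algorithm does not by itself give a small formulation,
as the matching polytope of general graphs shows~\cite{Rothvoss}.

\paragraph{Organization.}
Section~\ref{sec:pre} recalls the polytopes and restates the known duality in terms of chains of subspaces.
Section~\ref{sec:formulation} proves the min-max formula and Theorem~\ref{thm:main}.
Section~\ref{sec:compact} proves Theorem~\ref{thm:compact}.
Section~\ref{sec:2x2} treats $2\times2$ blocks.

\section{Preliminaries}\label{sec:pre}

We write $[N]:=\{1,\ldots,N\}$, and $\ZZ_+$ for the set of nonnegative integers.
For $c\in\ZZ^E$, let $c^+$ be the vector with entries $\max(c_e,0)$.
In an edge $e=ij$, we always have $i\in I$ and $j\in J$.

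\subsection{Nc-Newton polytope}

The {\em $d$-blow-up} of $A$ is $A^{\{d\}}:=\sum_eA_e\otimes Z_e$,
where the $Z_e$ are $d\times d$ matrices of distinct commuting variables.
The {\em projection} of a monomial in these variables is the vector in $\QQ^E$
whose $e$-th entry is the degree of the monomial in the entries of $Z_e$, divided by $d$.

The polytope $\cQ(A)$ is the convex hull of the projections of all monomials that occur in $\det B^{\{d\}}$.
Here $d$ ranges over the positive integers and $B$ over the square submatrices of $A$.
The empty submatrix is included, and has determinant $1$.
Taking only $B=A$ gives $\ncNewton A$.
A submatrix of order $r$ contributes vectors with coordinate sum $r$. Hence
\begin{equation}\label{eqn:face}
\ncNewton A=\Big\{u\in\cQ(A)\ \Big|\ \sum_eu_e=n\Big\}.
\end{equation}
Let $\Delta_A(c):=\max\{c^\top u\mid u\in\cQ(A)\}$.
Since $\cQ(A)$ lies in the nonnegative orthant, $\Delta_A$ is monotone and subadditive.

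\begin{Thm}[\cite{HI,HIOS}; see also {\cite[Section 2.3]{Hirai26}}]\label{thm:HIOS}
Let $A$ be a matrix of form {\rm (\ref{eqn:A})}.
\begin{itemize}
\item[{\rm (1)}] $\cQ(A)$ is an integral polytope, and the blow-ups with $d\leq n$ suffice in its definition.
\item[{\rm (2)}] For $c\in\ZZ^E$, the number $\Delta_A(c)$ is the maximum of $\deg\Det$ over the square submatrices of $A[c]$.
It equals the optimal value of
\begin{eqnarray*}
{\rm (D)}\quad{\rm Min.}&&\sum_{a\in[n]}p_a+\sum_{b\in[n]}q_b\\
{\rm s.t.}&&p_a+q_b\geq c_e\quad\mbox{whenever }(SA_eT)_{ab}\neq0,\\
&&p,q\in\ZZ_+^n,\quad S,T\in GL_n(\KK).
\end{eqnarray*}
\end{itemize}
\end{Thm}

The constraints of (D) with $c_e\leq0$ hold automatically. Thus $\Delta_A(c)=\Delta_A(c^+)$.

\subsection{Graded solutions}

Let $A$ be partitioned and $c\in\ZZ_+^E$.
A {\em graded solution} for $(A,c)$ assigns to each node $v$ a chain of subspaces
\[
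X_v^1\subseteq X_v^2\subseteq\cdots\subseteq U_v,
\]
with $X_v^\tau=U_v$ for large $\tau$, such that
\begin{equation}\label{eqn:graded}
X_i^\sigma\perp_eX_j^\tau\qquad(e=ij\in E,\ \sigma,\tau\geq1,\ \sigma+\tau\leq c_e+1).
\end{equation}
Its {\em cost} is $\sum_v\sum_{\tau\geq1}\codim X_v^\tau$.

\begin{Lem}\label{lem:graded}
$\Delta_A(c)$ is the minimum cost of a graded solution.
\end{Lem}

\begin{proof}
Let $(p,q,S,T)$ be feasible for (D).
Let $X^\tau\subseteq\KK^n$ be spanned by the rows $a$ of $S$ with $p_a<\tau$,
and let $Y^\tau\subseteq\KK^n$ be spanned by the columns $b$ of $T$ with $q_b<\tau$. Then
\[
\sum_{\tau\geq1}(\codim X^\tau+\codim Y^\tau)=\sum_ap_a+\sum_bq_b.
\]
If $\sigma+\tau\leq c_e+1$, then $p_a<\sigma$ and $q_b<\tau$ imply $p_a+q_b<c_e$.
So $A_e$ vanishes on $X^\sigma\times Y^\tau$.

Let $X_i^\tau$ be the projection of $X^\tau$ to $U_i$ for $i\in I$,
and let $X_j^\tau$ be the projection of $Y^\tau$ to $U_j$ for $j\in J$.
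For $e=ij$, the value $x^\top A_ey$ depends only on the projections of $x$ to $U_i$ and of $y$ to $U_j$.
Hence (\ref{eqn:graded}) holds.
Since $X^\tau\subseteq\bigoplus_iX_i^\tau$ and $Y^\tau\subseteq\bigoplus_jX_j^\tau$,
the cost is at most $\sum_ap_a+\sum_bq_b$.

Conversely, take a graded solution.
For each $v$, choose a basis of $U_v$ that contains a basis of every $X_v^\tau$.
These bases form the rows of $S$ for $v\in I$, and the columns of $T$ for $v\in J$.
For a basis vector of $U_v$, let $p_a$ (or $q_b$) be the number of $\tau$ for which it lies outside $X_v^\tau$.
Then $\sum_ap_a+\sum_bq_b$ is the cost.
Row $a$ lies in the member of its chain with index $p_a+1$, and column $b$ in the member with index $q_b+1$.
By (\ref{eqn:graded}), $p_a+q_b<c_e$ implies $(SA_eT)_{ab}=0$.
Thus $(p,q,S,T)$ is feasible for (D).
\end{proof}

\section{Formulation}\label{sec:formulation}

\subsection{An Egerv\'ary-type formula}

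Let $c\in\ZZ_+^E$.
A {\em $c$-cover} assigns to each node $v$ a finite list $X_{v,1},X_{v,2},\ldots$ of subspaces of $U_v$,
with repetitions allowed, subject to the following condition.
For each edge $e=ij$, there are $c_e$ pairs $(l,l')$ with $X_{i,l}\perp_eX_{j,l'}$,
no two of which have the same $l$ or the same $l'$.
Its {\em cost} is $\sum_{v,l}\codim X_{v,l}$.
Copies of $U_v$ can be appended to a list at no cost.

The $c$-covers correspond to the integral solutions of the LP-dual of maximizing $c^\top u$ over (L).
Suppose that $k=1$ and all $A_e$ are nonzero, and let $y_v$ count the zero subspaces in the list of $v$.
Once enough copies of $U_v$ are appended, the condition reads $y_i+y_j\geq c_e$.
So the next theorem extends that of Egerv\'ary~\cite{Egervary}.

\begin{Thm}\label{thm:minmax}
For $c\in\ZZ_+^E$, the minimum cost of a $c$-cover is $\Delta_A(c)$.
It is attained by a cover in which every list is a chain.
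\end{Thm}

A graded solution gives a $c$-cover of the same cost.
Indeed, list $X_v^1,\ldots,X_v^N$ for a large $N$, and use the pairs $(\sigma,c_e+1-\sigma)$ with $\sigma\in[c_e]$.
By Lemma~\ref{lem:graded}, it remains to show that no $c$-cover costs less than $\Delta_A(c)$.

\subsection{Lifts}

Let $\Gamma$ be a finite group, and choose $\pi_e\in\Gamma$ for each $e\in E$.
The {\em lift} $\tilde A$ is the following partitioned matrix, of order $n|\Gamma|$.
Its nodes are the pairs $(v,\gamma)\in V\times\Gamma$, with spaces $U_{(v,\gamma)}:=U_v$.
For $e=ij$ and $\gamma\in\Gamma$, it has an edge $(e,\gamma)$ joining $(i,\gamma)$ and $(j,\pi_e\gamma)$.
This edge carries the form $A_e$ and its own variable.
For $c\in\ZZ_+^E$, define $\tilde c_{(e,\gamma)}:=c_e$.

\begin{Lem}\label{lem:lift}
$\Delta_{\tilde A}(\tilde c)\geq|\Gamma|\,\Delta_A(c)$.
\end{Lem}

\begin{proof}
Let $\cX,\cX'$ be graded solutions for $(\tilde A,\tilde c)$.
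Define $\cX\vee\cX'$ level by level, taking sums of subspaces at row nodes and intersections at column nodes.
Define $\cX\wedge\cX'$ with sums and intersections exchanged.
If $X\perp_eY$ and $X'\perp_eY'$, then
\[
(X+X')\perp_e(Y\cap Y')\quad\mbox{and}\quad(X\cap X')\perp_e(Y+Y').
\]
So both are graded solutions.
By the modularity of dimension, their costs add up to the sum of the costs of $\cX$ and $\cX'$.
In particular, $\cX\vee\cX'$ has minimum cost whenever $\cX$ and $\cX'$ do.

For $\eta\in\Gamma$, the map $(v,\gamma)\mapsto(v,\gamma\eta)$ sends the edge $(e,\gamma)$ to the edge $(e,\gamma\eta)$.
It preserves forms and weights.
Thus $\Gamma$ acts on the graded solutions of minimum cost.
Take one of them, and let $\cX^*$ be the join, under $\vee$, of all its translates.
Then $\cX^*$ has cost $\Delta_{\tilde A}(\tilde c)$ and is invariant under $\Gamma$.
Hence its chain at $(v,\gamma)$ does not depend on $\gamma$.
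These chains form a graded solution for $(A,c)$ of cost $\Delta_{\tilde A}(\tilde c)/|\Gamma|$.
Lemma~\ref{lem:graded} gives the claim.
\end{proof}

\subsection{Proof of the min-max formula}

Take a $c$-cover of cost $C$.
By appending copies of $U_v$, we may assume that all lists have the same length $N\geq1$.
For each $e=ij$, extend the $c_e$ pairs to a permutation $\pi_e$ of $[N]$. Then
\begin{equation}\label{eqn:good}
X_{i,l}\perp_eX_{j,\pi_e(l)}\quad\mbox{for at least $c_e$ indices $l\in[N]$}.
\end{equation}
Let $\Gamma$ be the symmetric group on $[N]$, and let $\tilde A$ be the lift defined by $(\pi_e)_{e\in E}$.

For $l\in[N]$, place the subspace $X_{v,\gamma(l)}$ at each node $(v,\gamma)$.
Let $\chi^l$ be the $0,1$ vector on the edges of the lift
that marks those edges whose form vanishes on the two subspaces at their ends.
That is, for $e=ij$,
\[
\chi^l_{(e,\gamma)}=1\quad\Longleftrightarrow\quad X_{i,\gamma(l)}\perp_eX_{j,\pi_e(\gamma(l))}.
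\]
As $l$ runs over $[N]$, so does $\gamma(l)$.
Hence (\ref{eqn:good}) gives $\sum_l\chi^l\geq\tilde c$.

Using these subspaces at level $1$, and the whole spaces at higher levels,
we get a graded solution for $(\tilde A,\chi^l)$. By Lemma~\ref{lem:graded},
\[
\Delta_{\tilde A}(\chi^l)\leq\sum_{v\in V}\sum_{\gamma\in\Gamma}\codim X_{v,\gamma(l)}.
\]
The right-hand sides add up to $|\Gamma|C$ over $l\in[N]$.
By Lemma~\ref{lem:lift}, monotonicity, and subadditivity,
\[
|\Gamma|\,\Delta_A(c)\leq\Delta_{\tilde A}(\tilde c)\leq\sum_{l\in[N]}\Delta_{\tilde A}(\chi^l)\leq|\Gamma|\,C.
\]
This proves Theorem~\ref{thm:minmax}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

By (\ref{eqn:face}), it suffices to prove the statement on $\cQ(A)$.

Let $(u,f)$ satisfy (L), and let $c\in\ZZ^E$.
Take a $c^+$-cover of cost $\Delta_A(c^+)=\Delta_A(c)$.
For each $e=ij$, add up the first inequality of (L) over the $c_e^+$ pairs of the cover.
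Since the pairs are disjoint and $f\geq0$, we get
\[
c_e^+u_e\leq\sum_lf_{e,i}(X_{i,l})+\sum_lf_{e,j}(X_{j,l}).
\]
Summing over $e$ and using the second inequality of (L) gives
\[
c^\top u\leq(c^+)^\top u\leq\sum_{v,l}\sum_{e\in\delta(v)}f_{e,v}(X_{v,l})\leq\sum_{v,l}\codim X_{v,l}=\Delta_A(c).
\]
This holds for all integer vectors $c$, and $\cQ(A)$ is a rational polytope. Hence $u\in\cQ(A)$.

For the converse, the set of $u$ for which (L) is solvable is convex.
So we may assume that $u$ is a vertex of $\cQ(A)$, and in particular integral.
Suppose that no $f$ satisfies (L) with this $u$.

Each inequality of (L) involves finitely many variables.
It therefore defines a closed subset of the compact product space in which every variable $f_{e,v}(X)$ ranges over $[0,n]$.
By compactness, some finite subsystem has no solution in this space.
For each variable $f_{e,v}(X)$ in the subsystem, add the second inequality of (L) for $(v,X)$.
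These inequalities bound all the variables involved by $n$.
So the resulting finite system has no nonnegative solution.

By Farkas' lemma, there are nonnegative rational multipliers $\mu_e(X,Y)$ for $X\perp_eY$,
and $\lambda_v(X)$ for $X\subseteq U_v$, only finitely many of them nonzero, such that
\begin{equation}\label{eqn:marginal}
\sum_Y\mu_e(X,Y)\leq\lambda_i(X),\qquad\sum_X\mu_e(X,Y)\leq\lambda_j(Y)\qquad(e=ij),
\end{equation}
and
\begin{equation}\label{eqn:violate}
\sum_{v,X}\lambda_v(X)\codim X<\sum_eu_e\sum_{X,Y}\mu_e(X,Y).
\end{equation}
After scaling, the multipliers are integers.
Put $c_e:=\sum_{X,Y}\mu_e(X,Y)$, and let the list of $v$ contain $\lambda_v(X)$ copies of each $X$.
By (\ref{eqn:marginal}), for each edge $e$ we can choose $\mu_e(X,Y)$ pairs of copies of $X$ and $Y$,
for all $X\perp_eY$ at once, without using a copy twice.
Thus the lists form a $c$-cover.
By (\ref{eqn:violate}), its cost is less than $c^\top u\leq\Delta_A(c)$.
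This contradicts Theorem~\ref{thm:minmax}.\qed

\subsection{Relation to (R)}

Choosing one subspace $X_v\subseteq U_v$ at each node gives the valid inequality
\begin{equation}\label{eqn:R}
\sum_{e=ij:\ X_i\perp_eX_j}u_e\leq\sum_{v\in V}\codim X_v.
\end{equation}
It is the weak duality of (R) for the edges on the left-hand side.
A cover with lists of length $N$ is such a choice on an $N$-fold covering graph of $G$.
Theorem~\ref{thm:minmax} therefore has the following meaning.
A vector $u\geq0$ belongs to $\cQ(A)$ if and only if
its pull-back to every finite covering graph of $G$ satisfies (\ref{eqn:R}).
The graph $G$ alone is not enough.

\begin{Ex}
Let $|I|=|J|=1$ and
\[
A=\left(\begin{array}{cc}0&x_1\\x_1&x_2\end{array}\right).
\]
Since $A$ is nonsingular and $A_1,A_2\neq O$, the vector $u=(1,1)$ satisfies all inequalities (\ref{eqn:R}).
Let $\ell$ be the first coordinate axis, and give both nodes the list $(\ell,\KK^2)$.
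We have $\ell\perp_1\ell$, $\ell\perp_2\KK^2$, and $\KK^2\perp_2\ell$.
So this is a $(1,2)$-cover of cost $2$.
Hence $u_1+2u_2\leq2$ holds on $\cQ(A)$, and $(1,1)\notin\cQ(A)$.
\end{Ex}

\section{Formulations of polynomial size}\label{sec:compact}

\subsection{Finite fields}

The space $\FF_q^k$ has fewer than $4q^{r(k-r)}$ subspaces of dimension $r$.
So it has at most $\nu:=4(k+1)q^{k^2/4}$ subspaces in all.
Counting the inequalities of (L) gives the following.

\begin{Prop}\label{prop:finite}
If $\KK=\FF_q$, then {\rm (L)} is an extended formulation of $\cQ(A)$ of size $O(m\nu^2+n\nu)$.
\end{Prop}

For fixed $q$ and $k$, the system can be solved approximately in nearly linear time.
We assume here that $G$ has no isolated node and that $A$ is given by its blocks.

\begin{Cor}\label{cor:approx}
Fix $q$ and $k$, and let $\KK=\FF_q$.
Given $c\in\ZZ_+^E$ and $\varepsilon\in(0,1)$, a randomized algorithm finds, with high probability,
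a vector $u\in\cQ(A)$ with $c^\top u\geq(1-\varepsilon)\Delta_A(c)$.
It uses $O(\varepsilon^{-2}m\log m)$ arithmetic operations.
\end{Cor}

\begin{proof}
For $e=ij$, consider the nonnegative vectors $(u_e,f_{e,i},f_{e,j})$
that satisfy the first inequalities of (L) and $f_{e,i}(U_i)=f_{e,j}(U_j)=0$.
They form a pointed cone given by $O(1)$ inequalities in $O(1)$ variables.
Write its members as nonnegative combinations of its $O(1)$ extreme rays, and take the coefficients as new variables.
Maximizing $c^\top u$ over (L) then becomes a packing LP with $O(m)$ rows, columns, and nonzero entries.
The algorithm of Koufogiannakis and Young~\cite{KY} solves a packing LP with $r$ rows, $r'$ columns, and $N$ nonzero entries
within a factor $1-\varepsilon$, with high probability, in time $O(N+\varepsilon^{-2}(r+r')\log N)$.
\end{proof}

\subsection{Small residue fields}

We return to the ring $R$ generated by $\alpha_1,\ldots,\alpha_s$.
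In the rest of this section, the constants in $O(\cdot)$ depend only on $\alpha$.

\begin{Lem}\label{lem:residue}
Let $a\in R$ be a nonzero element of length at most $\ell$, where $\ell\geq2$.
Then there is a ring homomorphism $\varphi$ from $R$ to a finite field of order $\ell^{O(1)}$ with $\varphi(a)\neq0$.
\end{Lem}

\begin{proof}
Among $\alpha_1,\ldots,\alpha_s$, choose a maximal family that is algebraically independent over the prime field.
It generates a polynomial ring $R_0$ over $\ZZ$ or over $\FF_p$.
The fraction field of $R$ has a finite degree $r$ over that of $R_0$. Fix a basis.
Let $M_1,\ldots,M_s$ be the matrices of multiplication by $\alpha_1,\ldots,\alpha_s$,
and let $h\in R_0\setminus\{0\}$ be a common denominator of their entries.
Multiplication gives a ring homomorphism
\[
\rho:R\to R_0[1/h]^{r\times r}.
\]
None of these objects depends on $a$.

Write $a=P(\alpha)$ with $\deg P\leq\ell$ and $\|P\|\leq2^\ell$. Then $\rho(a)=P(M_1,\ldots,M_s)$, and
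\[
g:=h\cdot\det(h^\ell\rho(a))
\]
is a nonzero element of $R_0$ of degree $O(\ell)$.
In characteristic zero we also have $\log\|g\|=O(\ell)$, because $\|\cdot\|$ is submultiplicative.

We first find a homomorphism $\psi$ from $R_0$ to a finite field $\FF$ with $\psi(g)\neq0$ and $|\FF|=\ell^{O(1)}$.
In characteristic $p$, take an extension $\FF$ of $\FF_p$ with $\deg g<|\FF|=O(\ell)$,
and evaluate at a point over $\FF$ where $g$ does not vanish.
In characteristic zero, evaluate at a point with coordinates in $\{0,\ldots,\deg g\}$ where $g$ does not vanish.
The value is a nonzero integer with $b=O(\ell\log\ell)$ bits.
One of the first $b+1$ primes does not divide it, and this prime is $O(b\log b)$.
Reduce modulo this prime.

Since $\psi(h)\neq0$, we can apply $\psi$ to the entries of $\rho$.
This gives a homomorphism $R\to\FF^{r\times r}$ that sends $a$ to a nonsingular matrix.
Let $B$ be the commutative $\FF$-algebra generated by its image,
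and let $W$ be a minimal nonzero $B$-submodule of $\FF^r$.
The quotient of $B$ by the annihilator of $W$ is a field of order $|W|\leq|\FF|^r$.
The element $a$ acts injectively on $W$, so its image in this field is nonzero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compact}}

For a homomorphism $\varphi$ from $R$ to a finite field, let $\varphi(A):=\sum_e\varphi(A_e)x_e$.
It is partitioned in the same way as $A$.
Put $\ell:=n^2(L+\lceil\log_2(n^2m)\rceil)+2$,
and let $q_0=\ell^{O(1)}$ be the bound of Lemma~\ref{lem:residue}.
Let $\Phi$ be the set of all homomorphisms $R\to\FF_q$ with $q\leq q_0$.
A homomorphism is determined by the images of $\alpha_1,\ldots,\alpha_s$, so $|\Phi|\leq q_0^{s+1}$.

\begin{Lem}\label{lem:union}
$\cQ(A)=\Conv\bigcup_{\varphi\in\Phi}\cQ(\varphi(A))$.
\end{Lem}

\begin{proof}
Let $B$ be a square submatrix of $A$.
The coefficients of $\det\varphi(B)^{\{d\}}$ are the images of those of $\det B^{\{d\}}$.
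Hence $\cQ(\varphi(A))\subseteq\cQ(A)$ for every $\varphi$.

Let $u$ be a vertex of $\cQ(A)$.
By Theorem~\ref{thm:HIOS}~(1), it is the projection of a monomial
with a nonzero coefficient $a\in R$ in some $\det B^{\{d\}}$ with $d\leq n$.
The matrix $B^{\{d\}}$ has order at most $n^2$.
Each of its entries is a linear form with at most $m$ terms, whose coefficients have length at most $L$.
Expanding the determinant, we obtain $a=P(\alpha)$ with
\[
\deg P\leq n^2L,\qquad\|P\|\leq(n^2)!\,(m2^L)^{n^2}\leq2^\ell.
\]
By Lemma~\ref{lem:residue}, some $\varphi\in\Phi$ has $\varphi(a)\neq0$.
The same monomial then occurs in $\det\varphi(B)^{\{d\}}$, and so $u\in\cQ(\varphi(A))$.
\end{proof}

For each $\varphi\in\Phi$, take a variable $\theta_\varphi\geq0$ and a copy of (L) for $\varphi(A)$,
in variables $(u^\varphi,f^\varphi)$.
In this copy, replace each right-hand side $\codim X$ by $\theta_\varphi\codim X$.
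Add the equations
\[
\sum_\varphi\theta_\varphi=1,\qquad u=\sum_\varphi u^\varphi.
\]
By Theorem~\ref{thm:main}, the copy for $\varphi$ is solvable exactly when $u^\varphi\in\theta_\varphi\cQ(\varphi(A))$.
This includes the case $\theta_\varphi=0$.
There $f^\varphi=0$, and then $u^\varphi=0$ because $\{0\}\perp_eU_j$ for every $e=ij$.
By Lemma~\ref{lem:union}, the whole system projects onto $\cQ(A)$.
Adding $\sum_eu_e=n$ gives $\ncNewton A$.

By Proposition~\ref{prop:finite}, the size is
\[
O\big(q_0^{s+1}(m+n)k^2q_0^{k^2/2}\big)=(n+m+L)^{O(k^2)}.
\]
The ring $R$ has a fixed finite presentation.
So $\Phi$ can be listed by testing all tuples in $\FF_q^s$ against the relations.
Listing the subspaces and testing $X\perp_eY$ also take time $(n+m+L)^{O(k^2)}$.\qed

\section{The polytope of $A$-consistent $2$-matchings}\label{sec:2x2}

In this section, $\KK$ is arbitrary, $\dim U_v=2$ for all $v$, and $A_e\neq O$ for all $e$.
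If $e=ij$ has rank one, then its form has a kernel line $\kappa_{e,i}\subseteq U_i$ and a kernel line $\kappa_{e,j}\subseteq U_j$.

A {\em section} is a set $W\subseteq V$ together with a line $\ell_v\subseteq U_v$ for each $v\in W$.
It defines a vector $a(W,\ell)\in\{0,1,2\}^E$ as follows.
\begin{itemize}
\item If $e=ij$ has rank two, then $a_e(W,\ell):=1$ when $i,j\in W$ and $\ell_i\perp_e\ell_j$, and $a_e(W,\ell):=0$ otherwise.
\item If $e$ has rank one, then $a_e(W,\ell)$ is the number of ends $v$ of $e$ with $v\in W$ and $\ell_v=\kappa_{e,v}$.
\end{itemize}

\begin{Thm}\label{thm:2x2}
$\cQ(A)$ is the set of all $u\geq0$ satisfying
\begin{eqnarray}
\sum_{e\in\delta(v)}u_e&\leq&2\qquad\ \ \,(v\in V),\label{eqn:degree}\\
\sum_{e\in E}a_e(W,\ell)\,u_e&\leq&|W|\qquad((W,\ell):\mbox{\rm\ section}).\label{eqn:section}
\end{eqnarray}
This system is totally dual integral.
Requiring equality in {\rm (\ref{eqn:degree})} gives $\ncNewton A$.
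\end{Thm}

\begin{proof}
We first check validity by Theorem~\ref{thm:minmax}.
For (\ref{eqn:degree}), give $v$ the list $(\{0\})$ and every other node $v'$ the list $(U_{v'})$.
This is a cover of cost $2$ for the incidence vector of $\delta(v)$.
For (\ref{eqn:section}), give $v\in W$ the list $(\ell_v,U_v)$ and $v\notin W$ the list $(U_v)$.
This is an $a(W,\ell)$-cover of cost $|W|$.
Indeed, an edge of rank two uses the pair $(\ell_i,\ell_j)$,
and an edge of rank one uses those of $(\ell_i,U_j)$ and $(U_i,\ell_j)$ that it needs.

Next let $c\in\ZZ^E$, and take a $c^+$-cover of cost $\Delta_A(c)$ in which every list is a chain.
The list of $v$ consists of $y_v$ zero subspaces, $z_v$ copies of a single line $\ell_v$, and copies of $U_v$.
If $z_v=0$, choose $\ell_v$ arbitrarily.
For $\tau\geq1$, let $W_\tau:=\{v\mid z_v\geq\tau\}$. The cost is
\begin{equation}\label{eqn:cost}
\Delta_A(c)=2\sum_vy_v+\sum_{\tau\geq1}|W_\tau|.
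\end{equation}

Consider the $c_e^+$ pairs of an edge $e=ij$.
At most $y_i+y_j$ of them contain a zero subspace.
We bound the number of the others.

Suppose that $e$ has rank two. Then each remaining pair is $(\ell_i,\ell_j)$.
So there are at most $\min(z_i,z_j)$ of them, and none unless $\ell_i\perp_e\ell_j$.

Suppose that $e$ has rank one. Then each remaining pair contains $\kappa_{e,i}$ or $\kappa_{e,j}$.
So their number is at most the sum of $z_v$ over the ends $v$ of $e$ with $\ell_v=\kappa_{e,v}$.

In both cases the bound equals $\sum_\tau a_e(W_\tau,\ell)$. Therefore
\[
c_e\leq y_i+y_j+\sum_{\tau\geq1}a_e(W_\tau,\ell)\qquad(e=ij\in E).
\]
Give multiplier $y_v$ to (\ref{eqn:degree}) at $v$, and multiplier $1$ to (\ref{eqn:section}) for each nonempty $W_\tau$.
This is an integral dual solution, and its value is $\Delta_A(c)$ by (\ref{eqn:cost}).
As $c$ was arbitrary, the system describes $\cQ(A)$ and is totally dual integral.
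The last statement follows from (\ref{eqn:face}), since $|I|=|J|=n/2$.
\end{proof}

Suppose now that $G$ has no parallel edges, which is the setting of \cite{HI,HiraiIwamasa}.
A multiset $M$ of edges is a {\em perfect $A$-consistent $2$-matching}
if every node meets exactly two of its members, and $A$ remains nonsingular when all $x_e$ with $e\notin M$ are set to zero.
By \cite[Section 5]{HI}, the maximum weight of such an $M$ is $\deg\det A[c]=\deg\Det A[c]$ for every $c\in\ZZ^E$.
Hence the convex hull of their multiplicity vectors is $\ncNewton A$, and we obtain the following.

\begin{Cor}
The polytope of perfect $A$-consistent $2$-matchings is described by
$u\geq0$, the equations $\sum_{e\in\delta(v)}u_e=2$ for $v\in V$, and {\rm (\ref{eqn:section})}.
For rational $A$, it has an extended formulation of size polynomial in the bit-length of $A$.
\end{Cor}

We finally show that the additional variables in Theorem~\ref{thm:compact} cannot be avoided.
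The proof uses a hiding set in the sense of Kaibel and Weltge~\cite{KW}.

\begin{Prop}
For every odd $h\geq1$, there is a partitioned matrix $A$ of order $h+3$, with $2\times2$ blocks and $0,1$ coefficients,
such that any description of $\cQ(A)$ by linear inequalities in $u$ alone has at least $2^{h-1}$ inequalities.
\end{Prop}

\begin{proof}
Take nodes $v_{-1},v_0,\ldots,v_{h+1}$, alternately in $I$ and $J$.
We use the three symmetric blocks
\[
B_0=\left(\begin{array}{cc}0&1\\1&0\end{array}\right),\quad
B_1=\left(\begin{array}{cc}1&0\\0&1\end{array}\right),\quad
B_*=\left(\begin{array}{cc}0&0\\0&1\end{array}\right).
\]
Join $v_{-1}v_0$ and $v_hv_{h+1}$ by edges with block $B_*$.
For $\tau\in[h]$, join $v_{\tau-1}v_\tau$ by two parallel edges with blocks $B_0$ and $B_1$.
The orthogonality relation of $B_0$ fixes both coordinate axes, and that of $B_1$ exchanges them.
The kernel of $B_*$ is the first axis.
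For $w\in\{0,1\}^h$, let $u^w$ be the incidence vector of the path from $v_{-1}$ to $v_{h+1}$
that uses $B_{w_\tau}$ between $v_{\tau-1}$ and $v_\tau$.

Suppose that $w$ has an even number of ones.
Take $W=\{v_0,\ldots,v_h\}$, let $\ell_{v_0}$ be the first axis, and continue along the path by orthogonality.
Then $\ell_{v_h}$ is again the first axis.
The left-hand side of (\ref{eqn:section}) is $h+2>|W|$, so $u^w\notin\cQ(A)$.

Suppose that $w$ has an odd number of ones, and let $(W,\ell)$ be any section.
The rank-two edges of the path with $a_e(W,\ell)=1$ divide $W\cap\{v_0,\ldots,v_h\}$ into subpaths.
A subpath with $r$ nodes contributes $r-1$ to the left-hand side of (\ref{eqn:section}),
plus one for each of $v_0,v_h$ that lies on it and carries the first axis.
By parity, these two extra units cannot both occur on one subpath.
Each of $v_{-1},v_{h+1}$ contributes at most one, and only if it is in $W$.
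Thus (\ref{eqn:section}) holds, as does (\ref{eqn:degree}).
Hence $u^w\in\cQ(A)$ by Theorem~\ref{thm:2x2}.

Let $w\neq w'$ both have an even number of ones.
Exchanging one coordinate in which they differ gives two words with an odd number of ones,
and does not change $u^w+u^{w'}$.
So the midpoint of $u^w$ and $u^{w'}$ lies in $\cQ(A)$, and no valid inequality cuts off both points.
There are $2^{h-1}$ words with an even number of ones, and each needs its own inequality.
\end{proof}

\end{document}
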